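# Bounded-Lipschitz distances on arbitrary C\*-algebras and the existence of metric spectral triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latrémolière characterized the seminorms on a separable C\*-algebra whose bounded-Lipschitz distance induces the weak\* topology on the state space. We replace his equivalence by an exact identity that holds for every C\*-algebra and includes a new criterion in terms of commutators. With this criterion we show that every separable C\*-algebra carries a θ-summable spectral triple whose bounded-Lipschitz distance induces the weak\* topology. In the unital case Connes' distance does too. Finally, we determine all C\*-algebras, separable or not, on which some bounded-Lipschitz distance induces the weak\* topology.

## 1. Introduction

Let $A\ne0$ be a C\*-algebra, with state space $S(A)$ and multiplier algebra $\mathcal M(A)$. For a nonempty bounded set $B\subset A_{sa}$ put
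$$d_B(\varphi,\psi)=\sup_{b\in B}|\varphi(b)-\psi(b)|.$$
We call $B$ *total* if its span is dense in $A$.

For a densely defined seminorm $L$ on $A_{sa}$, let $B_L=\{a\in A_{sa}:\|a\|\le1,\ L(a)\le1\}$. The *bounded-Lipschitz distance* is $d_L=d_{B_L}$. As in [L1], $L$ is a *quasi-Lip-norm* if $d_L$ induces the weak\* topology on $S(A)$. Dropping the condition $\|a\|\le 1$ gives Connes' distance $\mathrm{mk}_L$.

### Previous results

Rieffel [R1] characterized the seminorms giving the weak\* topology in the unital case; see also Pavlović [P]. The main theorem of Latrémolière [L1, Theorem 4.1] says:

> If $A$ is separable, then $L$ is a quasi-Lip-norm if and only if $aB_Lc$ is norm precompact for all $a,c\in A$. Equivalently, $hB_Lh$ is precompact for some strictly positive $h$.

This is still the starting point of the recent theory of proper quantum metric spaces [L3]. The criterion in [L2] allows nonseparable algebras. However, it assumes a commutative subalgebra containing an approximate unit (a *topography*), and it concerns $\mathrm{mk}_L$ on certain "tame" sets of states.

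As for existence, Rieffel [R2, Proposition 1.1] constructed Lip-norms on every separable unital C\*-algebra. His construction provides neither a Dirac operator nor the Leibniz inequality. Spectral triples whose distance induces the weak\* topology, called *metric* spectral triples, have been constructed for particular classes. These include AF algebras [CI], hyperbolic group algebras [OR] and certain extensions [HZ]. Natural candidates can fail to be metric [W]. I know of no previous general existence theorem.

### New results

Representations are nondegenerate and are usually omitted from the notation. Approximate units consist of positive contractions. An *operator over $A$* is a bounded self-adjoint operator $T$ on the Hilbert space of some representation of $A$. For finite $F\subset A$ and $\delta>0$, we call $T$ *$(F,\delta)$-central* if $\|T\|\le1$ and $\|[T,x]\|\le\delta$ for all $x\in F$.

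For bounded $Y\subset A$ and a positive contraction $e\in A$, define
$$\begin{aligned}
\omega(B)&=\sup_{\varphi\in S(A)}\ \inf\{\operatorname{diam}_{d_B}U: U\text{ a weak* neighbourhood of }\varphi\text{ in }S(A)\},\\
\chi(Y)&=\inf\{r>0: Y\text{ is covered by finitely many balls in }A\text{ of radius }r\},\\
\gamma_e(B)&=\inf_{F,\delta}\ \sup\{\|e[T,b]e\|: b\in B,\ T\text{ is }(F,\delta)\text{-central}\}.
\end{aligned}$$

**Theorem 1 (exact criterion).** *Let $A$ be any C\*-algebra and $B\subset A_{sa}$ a nonempty bounded set. Let $E\subset A$ be any set of positive contractions containing an approximate unit. Then*
$$\omega(B)=2\sup_{e\in E}\chi(eBe)=\sup_{e\in E}\gamma_e(B).$$
*If $B$ is total, the following are equivalent:*

1. *$d_B$ induces the weak\* topology on $S(A)$;*
2. *$aBc$ is precompact for all $a,c\in A$;*
3. *$\gamma_e(B)=0$ for all $e\in E$.*

This removes separability from Latrémolière's theorem and measures exactly how far $d_B$ is from being weak\* continuous. Condition (3) gives the next theorem.

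For a self-adjoint operator $D$, put $L_D(a)=\|[D,a]\|$ if $a$ preserves $\operatorname{dom}D$ and the commutator is bounded. Otherwise put $L_D(a)=\infty$.

**Theorem 2 (Dirac operators).** *Every separable C\*-algebra $A$ has a faithful representation on a separable Hilbert space carrying a self-adjoint operator $D\ge1$ with $\operatorname{Tr}e^{-D}<\infty$, such that $L_D$ is finite on a dense \*-subalgebra and vanishes only on scalars. Moreover:*

* **(a)** *$L_D$ is a quasi-Lip-norm and $(S(A),d_{L_D})$ is complete.*
* **(b)** *$A$ has a commutative approximate unit $(e_n)$ with $L_D(e_n)\le 3/n$.*
* **(c)** *There are a strictly positive $h\in A$ and a state $\mu$ such that the set $s\{a-\mu(a)1: a\in A_{sa},\ L_D(a)\le1\}t$ is precompact for all compactly supported $s,t\in C^*(h)$.*
* **(d)** *If $A$ is unital, then $\mathrm{mk}_{L_D}$ induces the weak\* topology. In this case $L_D$ can be made finite on any prescribed countable set.*

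Thus a unital C\*-algebra has a metric spectral triple if and only if it is separable. Part (c) is the compactness condition used in [L2] to characterize quantum locally compact metric spaces. One cannot require finite summability in general, since on a unital algebra it forces the existence of a tracial state [C].

**Theorem 3 (existence in general).** *A C\*-algebra $A$ admits a quasi-Lip-norm if and only if there are orthogonal projections $p_i\in\mathcal M(A)$, summing strictly to $1$, such that every $p_iAp_i$ is separable. There is a C\*-algebra whose state space is weak\* metrizable but which admits no quasi-Lip-norm.*

For $A=C_0(X)$, the decomposition is the one in Alexandroff's theorem that a locally compact metrizable space is a topological sum of separable spaces. I do not claim that a Dirac operator exists in the nonseparable case.

Several ideas come from elsewhere. The first equality in Theorem 1 is modelled on the quantitative Arzelà–Ascoli theorem (see [BG]). Condition (3) is in the spirit of Hadwin's asymptotic double commutant theorem [H]. Lemma 4 uses the convexity argument for quasicentral approximate units [Ar]. Step 4 of Section 3 adapts the filtration operators of Connes and Voiculescu [C, V]. The induction in Section 4 follows the pattern of Kaplansky's decomposition of projective modules [K].

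## 2. Proof of Theorem 1

We extend states to the unitization $\tilde A$, and write $(\pi_\psi,H_\psi,\xi_\psi)$ for the GNS triple of $\psi$. The key point is that weak\* close states are almost exchanged by an almost central operator.

**Lemma 4.** *Let $\varphi\in S(A)$, let $F\subset A$ be finite and let $\delta>0$. Then $\varphi$ has a weak\* neighbourhood $U$ with the following property. For all $\psi,\psi'\in U$ there is an $(F,\delta)$-central operator $T$ on $H_\psi\oplus H_{\psi'}$ such that*
$$\|T\xi_\psi-\xi_{\psi'}\|\le\delta,\qquad \|T\xi_{\psi'}-\xi_\psi\|\le\delta .$$

*Proof.* We may assume $F=F^*$. Write $(\pi,H,\xi)$ for the GNS triple of $\varphi$, and let $H_0=\pi(\tilde A)\xi$.

The projections $P$ onto finite-dimensional subspaces of $H_0$ containing $\xi$ converge strongly to $1$. Hence the bounded net $([P,\pi(x)])_{x\in F}$ tends weakly to $0$ in the Banach space $\mathbb K(H)^F$. By Mazur's theorem, some convex combination $k$ of these projections satisfies
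$$\|[k,\pi(x)]\|<\delta/4\qquad(x\in F).$$
The operator $k$ is a finite-rank contraction with range in $H_0$, and $k\xi=\xi$.

Let $N\subset H_0$ be the span of $kH$ and $\pi(F)kH$. Choose an orthonormal basis $\pi(a_1)\xi,\dots,\pi(a_n)\xi$ of $N$, with $a_i\in\tilde A$ and $a_1=1$. For a state $\psi$, define $W_\psi:H\to H_\psi$ by
$$W_\psi\pi(a_i)\xi=\pi_\psi(a_i)\xi_\psi,\qquad W_\psi|_{N^\perp}=0 .$$
As $\psi\to\varphi$, the Gram matrix $(\psi(a_i^*a_j))$ tends to the identity, so $\|W_\psi\|\to1$.

Fix $x\in F$ and $v\in kH$. Write $v=\sum\lambda_i\pi(a_i)\xi$ and $\pi(x)v=\sum\nu_i\pi(a_i)\xi$, and put $c=x\sum\lambda_ia_i-\sum\nu_ia_i$. Then
$$\|\pi_\psi(x)W_\psi v-W_\psi\pi(x)v\|^2=\psi(c^*c)\to\varphi(c^*c)=0 .$$
Since $kH$ is finite-dimensional, $\|(\pi_\psi(x)W_\psi-W_\psi\pi(x))k\|\to0$.

The contraction $V_\psi=W_\psi k/\|W_\psi\|$ satisfies $V_\psi\xi=\xi_\psi/\|W_\psi\|$. Hence $\|V_\psi^*\xi_\psi-\xi\|^2\le2-2/\|W_\psi\|$. So for $\psi$ in some neighbourhood $U$ of $\varphi$, each of
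$$\|\pi_\psi(x)V_\psi-V_\psi\pi(x)\|\ \ (x\in F),\qquad \|V_\psi\xi-\xi_\psi\|,\qquad\|V_\psi^*\xi_\psi-\xi\|$$
is at most $\delta/2$. For $\psi,\psi'\in U$, take $R=V_{\psi'}V_\psi^*$ and $T=\begin{pmatrix}0&R^*\\R&0\end{pmatrix}$. ∎

Put $M=\sup_{b\in B}\|b\|$. We prove three inequalities.

**First: $2\chi(eBe)\le\omega(B)$ for every positive contraction $e$.**

Let $0<r<\chi(eBe)$ and fix a state $\mu$. For finite $F\subset A_{sa}$, let $X_F$ be the real span of $e^2$ and $eFe$. Bounded subsets of $X_F$ are precompact, so some $b_F\in B$ has $\operatorname{dist}(eb_Fe,X_F)>r$.

By Hahn–Banach there is a hermitian functional $f_F$ of norm $1$ that vanishes on $X_F$ and satisfies $f_F(eb_Fe)>r$. Take its Jordan decomposition $f_F=f_F^+-f_F^-$, so that $\|f_F^+\|+\|f_F^-\|=1$. Then
$$t_F:=f_F^+(e^2)=f_F^-(e^2)\le\tfrac12 .$$
For a positive functional $g$, the functional $g(e\cdot e)$ has norm $g(e^2)$. Therefore
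$$\psi_F^\pm=2f_F^\pm(e\cdot e)+(1-2t_F)\mu$$
are states. They agree on $F$, and $d_B(\psi_F^+,\psi_F^-)>2r$.

Direct the sets $F$ by inclusion, and pass to a subnet along which $f_F^+$ converges weak\* to some $g\ge0$. Then $\psi_F^+$ and $\psi_F^-$ both converge to $2g(e\cdot e)+(1-2g(e^2))\mu$, which is a state. Hence $\omega(B)\ge2r$.

**Second: $\gamma_e(B)\le2\chi(eBe)$.**

Let $F$ consist of $e$ and a finite $r$-net for $eBe$. If $T$ is $(F,\delta)$-central and $b\in B$, then $\|[T,ebe]\|\le2r+\delta$. Since
$$e[T,b]e=[T,ebe]-[T,e]be-eb[T,e],$$
we get $\|e[T,b]e\|\le2r+(1+2M)\delta$. Let $\delta\to0$ and $r\downarrow\chi(eBe)$.

**Third: $\omega(B)\le\sup_{e\in E}\gamma_e(B)$.**

Fix $\varphi\in S(A)$ and $\varepsilon>0$. Choose $e\in E$ with $\varphi((1-e)^2)<\varepsilon^2$. Then choose $F$ and $\delta\le\varepsilon$ such that $\|e[T,b]e\|\le\gamma_e(B)+\varepsilon$ for all $b\in B$ and all $(F,\delta)$-central $T$. Take $U$ from Lemma 4, and shrink it so that $\psi((1-e)^2)<\varepsilon^2$ on $U$.

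Let $\psi,\psi'\in U$, and let $T$ be given by the lemma. For $b\in B$, the number
$$\langle[T,b]\xi_\psi,\xi_{\psi'}\rangle=\langle b\xi_\psi,T\xi_{\psi'}\rangle-\langle T\xi_\psi,b\xi_{\psi'}\rangle$$
is within $2M\delta$ of $\psi(b)-\psi'(b)$. Since $e$ moves $\xi_\psi$ and $\xi_{\psi'}$ by less than $\varepsilon$, this number is also within $4M\varepsilon$ of $\langle e[T,b]e\,\xi_\psi,\xi_{\psi'}\rangle$. Thus
$$\operatorname{diam}_{d_B}U\le\gamma_e(B)+(1+6M)\varepsilon .$$
This proves the identity in Theorem 1.

Now let $B$ be total. Then $d_B$ is a metric, and $d_B$-convergence of states implies weak\* convergence. So (1) is equivalent to $\omega(B)=0$. By the identity, this is equivalent both to (3) and to precompactness of $eBe$ for all $e\in E$. The latter is equivalent to (2), because $aebec\to abc$ uniformly in $b\in B$ as $e$ runs through an approximate unit. ∎

If $h$ is strictly positive, then $Ah$ and $hA$ are dense in $A$, so (2) is equivalent to precompactness of $hBh$. This recovers the other form of Latrémolière's criterion.

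## 3. Proof of Theorem 2

Choose a strictly positive $h\in A$ of norm $1$, with $h=1$ if $A$ is unital. Let $f_n$ be $0$ on $[0,\frac1{n+1}]$, equal to $1$ on $[\frac1n,1]$, and affine in between. Put
$$u_n=f_n(h),\qquad s_n=u_1+\dots+u_n .$$
Then $(u_n)$ is a commutative approximate unit, and $u_nu_m=u_m$ for $n>m$. Consequently, for every operator $T$ over $A$,
$$[u_mTu_m,s_n]=u_m[T,s_{\min(m,n)}]u_m.\tag{3.1}$$

Choose a total sequence $(x_k)_{k\ge1}$ of self-adjoint contractions in $\bigcup_m u_mAu_m$. If $A$ is unital, we can arrange that its span contains any prescribed countable set.

Call an operator $T$ over $A$ *admissible* if
$$\|[T,x_k]\|\le k\quad\text{and}\quad\|[T,s_n]\|\le1\qquad\text{for all }k,n .$$
No bound on $\|T\|$ is imposed. Define
$$L_0(a)=\sup\{\|[T,a]\|:T\text{ admissible}\}\in[0,\infty].$$
This seminorm is finite on the span of the $x_k$. We show that $L_0$ has the required metric properties, and then construct $D$ with $L_D\ge L_0$.

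### Step 1. $L_0$ is a quasi-Lip-norm

We check condition (3) of Theorem 1 with $E=\{u_l:l\ge1\}$. Fix $e=u_l$ and $\varepsilon>0$. Choose $m>l$ such that $u=u_m$ satisfies $ux_k=x_k=x_ku$ for all $k\le1/\varepsilon$. Put
$$F=\{x_k:k\le1/\varepsilon\}\cup\{s_1,\dots,s_m,u\}.$$
Let $T$ be $(F,\varepsilon)$-central, and put $T'=uTu$. Then:

* for $k\le1/\varepsilon$, we have $\|[T',x_k]\|=\|u[T,x_k]u\|\le\varepsilon$;
* for $k>1/\varepsilon$, we have $\|[T',x_k]\|\le2\le2\varepsilon k$;
* for every $n$, we have $\|[T',s_n]\|\le\varepsilon$ by (3.1).

So $T'/(2\varepsilon)$ is admissible, and $\|[T',b]\|\le2\varepsilon$ for all $b\in B_{L_0}$.

Since $eu=e$, we have $e(T'-T)=e[T,u]$. This operator and its adjoint have norm at most $\varepsilon$. Hence $\|e[T,b]e\|\le4\varepsilon$ for all $b\in B_{L_0}$. Therefore $\gamma_e(B_{L_0})=0$.

### Step 2. A local diameter bound

Choose a state $\mu$ with $\mu(u_1)=1$. We claim that
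$$\|(a-\mu(a)1)u_l\|\le(2l+2)L_0(a)\qquad(a\in A,\ l\ge1).\tag{3.2}$$

Represent $A$ faithfully on a Hilbert space $K$ containing a unit vector $\zeta$ that implements $\mu$. Then $u_n\zeta=\zeta$ for all $n$. Let $A$ act on the first factor of $K\otimes K$, and let $\Sigma$ be the tensor flip. Put
$$T=(u_{l+1}\otimes1)\Sigma(u_{l+1}\otimes1).$$
By (3.1) and $\|T\|\le1$, the operator $T/(2l+2)$ is admissible. For $v,w\in K$ we have
$$T(\zeta\otimes u_lv)=u_lv\otimes\zeta,\qquad T(w\otimes\zeta)=\zeta\otimes u_{l+1}w.$$
Therefore
$$\langle[T,a\otimes1](\zeta\otimes u_lv),\,w\otimes\zeta\rangle=\langle(\mu(a)1-a)u_lv,w\rangle ,$$
which proves (3.2). In particular, $L_0(a)=0$ forces $a=\mu(a)1$.

### Step 3. Countably many operators suffice

For each rational $r\ge0$, the set $\{a:L_0(a)>r\}$ is the union of the open sets $\{a:\|[T,a]\|>r\}$ with $T$ admissible. Since $A$ is separable, countably many of these open sets have the same union. So there are admissible operators $T_j$, in representations $\pi_j$, such that
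$$L_0(a)=\sup_{j\ge1}\|[T_j,a]\|\qquad(a\in A).\tag{3.3}$$

The separable algebra $C^*(\pi_j(A),T_j)$ acts faithfully on some separable reducing subspace. By restricting to it, we may assume that $\pi_j$ acts on a separable space. By adding the zero operator in a faithful separable representation, we may also assume that $\bigoplus_j\pi_j$ is faithful.

### Step 4. A filtration operator with uniform bounds

**Claim.** *There are constants $C_k$ such that every representation of $A$ on a separable Hilbert space $H$ carries a positive self-adjoint operator $\Delta$ with*
$$\operatorname{Tr}e^{-\Delta}\le3,\qquad L_\Delta(x_k)\le C_k,\qquad L_\Delta(s_n)\le2\qquad\text{for all }k,n.$$

Let $q_m\in A^{**}$ be the spectral projection of $h$ for $(\frac1{m+1},\frac1m]$. Then $\sum_m q_m=1$ and $u_m=\sum_{i<m}q_i+u_mq_m$. The positive contraction $y_1=\sum_mu_mq_m\in A^{**}$ commutes with every $q_m$, and
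$$s_n-y_1(q_1+\dots+q_n)\in\operatorname{span}\{q_1,\dots,q_n\}.\tag{3.4}$$

Enumerate as $y_2,y_3,\dots$ all the elements
$$q_mx_kq_m\qquad\text{and}\qquad q_mx_kq_{m'}+q_{m'}x_kq_m\quad(m<m').$$
These are self-adjoint contractions, and each $x_k$ is a finite sum of them. None of these choices depends on a representation.

Now extend the given representation normally to $A^{**}$. Each $y_i$ maps each $q_mH$ into a single subspace $q_{m'}H$. Choose a sequence $(v_l)_{l\ge1}$ in $\bigcup_mq_mH$ with dense span in $H$. Put $H_0=0$ and
$$H_n=\operatorname{span}\{y_{i_1}\cdots y_{i_r}v_l:\ r\ge0,\ i_1+\dots+i_r+l\le n\}.$$
There are $2^n-1$ nonempty tuples of positive integers with sum at most $n$, so $\dim H_n<2^n$. Each spanning vector lies in a single $q_mH$, so $H_n$ is invariant under every $q_m$. Also, $\bigcup_nH_n$ is dense and $y_iH_n\subset H_{n+i}$.

Let $P_n$ be the projection onto $H_n\ominus H_{n-1}$, with $P_n=0$ for $n\le 0$. Set $\Delta=\sum_{n\ge1}nP_n$. Then $\Delta$ commutes with every $q_m$, and
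$$\operatorname{Tr}e^{-\Delta}\le\sum_{n\ge1}(2/e)^n<3.$$

Since $y_i$ is self-adjoint, $P_ny_iP_{n'}=0$ whenever $|n-n'|>i$. Thus
$$y_i=\sum_{|d|\le i}y_i^{(d)},\qquad y_i^{(d)}=\sum_nP_{n+d}y_iP_n.$$
Each $y_i^{(d)}$ is a contraction that preserves $\operatorname{dom}\Delta$ and satisfies $[\Delta,y_i^{(d)}]=d\,y_i^{(d)}$. Hence $L_\Delta(y_i)\le i(i+1)$. This gives constants $C_k$ independent of the representation. By (3.4) it also gives $L_\Delta(s_n)\le L_\Delta(y_1)\le2$. The claim follows.

### Step 5. The Dirac operator

Let $\Delta_j$ be the operator from Step 4 for $\pi_j$. In the faithful representation $\bigoplus_j(\pi_j\oplus\pi_j)$, define
$$D=\bigoplus_{j\ge1}(D_j^+\oplus D_j^-),\qquad D_j^\pm=\Delta_j\pm T_j+\|T_j\|+j .$$
Each $D_j^\pm$ is self-adjoint on $\operatorname{dom}\Delta_j$, has compact resolvent, and satisfies $D_j^\pm\ge\Delta_j+j$. So $D\ge1$, and the min–max principle gives
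$$\operatorname{Tr}e^{-D}\le6\sum_je^{-j}<\infty.$$

The commutator bounds are uniform in $j$, so
$$L_D(x_k)\le C_k+k,\qquad L_D(s_n)\le3 .$$
In particular, $L_D$ is finite on the dense \*-algebra generated by the $x_k$.

If $L_D(a)<\infty$, then $2[T_j,a]=[D_j^+,a]-[D_j^-,a]$ on $\operatorname{dom}\Delta_j$. By (3.3),
$$L_0\le L_D .\tag{3.5}$$
By Step 2, $L_D$ therefore vanishes only on scalars. It remains to check (a)–(d).

**(b)** Take $e_n=s_n/n$.

**(a)** The set $B_{L_D}$ is total and is contained in $B_{L_0}$. By Step 1 and Theorem 1, $L_D$ is a quasi-Lip-norm.

A $d_{L_D}$-Cauchy sequence of states converges weak\* to a positive functional $\varphi$, and the convergence is uniform on $B_{L_D}$. Since $e_n\in B_{L_D}$ for $n\ge3$, we may interchange limits to get $\|\varphi\|=\lim_n\varphi(e_n)=1$. So the metric is complete.

**(c)** Let $a=a^*$ with $L_D(a)\le1$, and put $c=u_l(a-\mu(a)1)u_l$. We have $L_D(u_l)\le6$. Hence (3.2), (3.5) and the Leibniz rule give
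$$\|c\|\le2l+2,\qquad L_D(c)\le1+12(2l+2).$$
Also $c=u_{l+1}cu_{l+1}$. So all these elements $c$ lie in a fixed multiple of the precompact set $u_{l+1}B_{L_D}u_{l+1}$. Given compactly supported $s,t\in C^*(h)$, choose $l$ with $su_l=s$ and $u_lt=t$. This proves (c).

**(d)** If $A$ is unital, then $u_1=1$, so $\|a-\mu(a)1\|\le4L_D(a)$. Hence $d_{L_D}\le\mathrm{mk}_{L_D}\le4d_{L_D}$, and (a) applies. The last assertion follows from the choice of the $x_k$. ∎

**Corollary 5.** *Every K-homology class of a separable unital C\*-algebra is represented by a metric spectral triple.*

*Proof.* By Baaj and Julg [BJ], the class is represented by some spectral triple, with operator $D'$. Choose $D$ as in Theorem 2(d), with $L_D$ finite on a countable dense subset of the domain of $L_{D'}$. Then $L_{D'\oplus D}=\max(L_{D'},L_D)$ is densely defined and dominates $L_D$. Hence its Connes distance induces the weak\* topology.

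The phase of $D$ is $1$, so adding $D$ does not change an odd class. For an even class, add $\begin{pmatrix}0&D\\D&0\end{pmatrix}$ instead. Its phase commutes with $A$, so it also represents zero. ∎

## 4. Proof of Theorem 3

Call $B\subset A_{sa}$ a *gauge* if it is bounded and total, contains $0$, and $aBc$ is precompact for all $a,c\in A$.

By Theorem 1, $A$ has a quasi-Lip-norm if and only if it has a gauge. Indeed, if $L$ is a quasi-Lip-norm, then $B_L$ is a gauge. Conversely, given a gauge $B$, let $L$ be the Minkowski functional of $\operatorname{conv}(B\cup-B)$. Then $B_L$ lies in the closure of this convex hull, so each $aB_Lc$ is precompact.

### 4.1. Separable corners give a gauge

Let $(p_i)$ be as in the theorem. We first show that each $Y=p_iAp_j$ is separable.

The closed span $J$ of $Y^*Y$ is a C\*-subalgebra of $p_jAp_j$, hence separable. So $J$ is the closed span of $Y_0^*Y_0$ for some countable $Y_0\subset Y$. Each $y\in Y$ lies in $\overline{yJ}$, because $y^*y\in J$. Therefore $Y$ lies in the closed span of $YY_0^*Y_0\subset(p_iAp_i)Y_0$, which is separable.

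Choose a compact subset $K_{ij}$ of the unit ball of $p_iAp_j$ that contains $0$ and has dense span in $p_iAp_j$. Let $B$ consist of the real and imaginary parts of the elements of $\bigcup_{i,j} K_{ij}$. Then $B$ is bounded and total.

For every finite sum $P$ of the $p_i$, the set $PBP$ is compact. As $P$ increases, $aPbPc\to abc$ uniformly in $b\in B$. So $B$ is a gauge.

### 4.2. A gauge gives separable corners

We work in the universal representation $A\subset A^{**}\subset\mathbb B(H)$. We need the following standard consequence of Dini's theorem.

**Lemma 6.** *Let $(v_\lambda)$ be an increasing net of positive contractions in $\mathcal M(A)$ whose strong limit is a projection $p\in A^{**}$. If $a\in A$ and $a^*pa\in A$, then $v_\lambda a\to pa$ in norm.*

*Proof.* The elements $a^*(p-v_\lambda)a\in A_+$ decrease pointwise to $0$ on the compact space of positive functionals of norm at most $1$. By Dini's theorem they tend to $0$ in norm. Now use $(p-v_\lambda)^2\le p-v_\lambda$. ∎

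Fix a gauge $B$. Call a hereditary C\*-subalgebra $C\subset A$ *saturated* if $e(B\cap C)e$ is dense in $eBe$ for every $e\in C$. Since $B$ is bounded, it suffices to check this for $e$ in a dense subset of $C$. In particular, the closure of the union of a chain of saturated subalgebras is saturated.

**Lemma 7.** *Let $\kappa$ be an infinite cardinal. Every subset of $A$ of cardinality at most $\kappa$ lies in a saturated subalgebra of density character at most $\kappa$.*

*Proof.* Each $aAc$ is separable, because it lies in the closed span of the precompact set $aBc$. The hereditary subalgebra generated by a set $Z$ is the closed span of $C^*(Z)AC^*(Z)$. It therefore has density at most $\kappa$ whenever $Z$ does.

Let $C_0$ be the hereditary subalgebra generated by the given set. Given $C_n$, choose a dense subset of it of size at most $\kappa$. For each $e$ in this subset, choose a countable $B_e\subset B$ such that $eB_ee$ is dense in $eBe$. Let $C_{n+1}$ be the hereditary subalgebra generated by $C_n$ and all these sets $B_e$. Then $\overline{\bigcup_nC_n}$ has the required properties. ∎

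**Lemma 8.** *Every saturated subalgebra $C$ equals $pAp$, where $p$ is the projection onto $\overline{CH}$. Moreover $p\in\mathcal M(A)$.*

*Proof.* Let $(v_\lambda)$ be an increasing approximate unit of $C$. It converges strongly to $p$.

Fix $b\in B$. Choose $b_{\lambda,n}\in B\cap C$ with $\|v_\lambda(b_{\lambda,n}-b)v_\lambda\|<1/n$. This is a bounded net, and $xb_{\lambda,n}y\to xby$ in norm for all $x,y\in C$. Since $b_{\lambda,n}=pb_{\lambda,n}p$, it follows that $b_{\lambda,n}\to pbp$ in the weak operator topology.

For arbitrary $a,c\in A$, the net $ab_{\lambda,n}c$ lies in the precompact set $aBc$. So it has a norm cluster point in $A$, which must equal its weak operator limit. Thus
$$apbpc\in A .$$
Since $B$ is total, this holds for all $a,b,c\in A$. In particular,
$$(a^*pa)^2=a^*p(aa^*)pa\in A .$$
Taking the positive square root gives $a^*pa\in A$. By Lemma 6, $pa=\lim v_\lambda a\in A$ for all $a\in A$. Hence $p\in\mathcal M(A)$, and $pap=\lim v_\lambda av_\lambda\in C$. ∎

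We now construct the $p_i$ by induction on the density character $\kappa$ of $A$. If $A$ is separable, take the single projection $1$.

Otherwise, let $\{a_\alpha:\alpha<\kappa\}$ be dense in $A$. Use Lemma 7 at successor stages, and closures of unions at limit stages, to build an increasing chain $(C_\alpha)_{\alpha\le\kappa}$ of saturated subalgebras with
$$C_0=0,\qquad a_\alpha\in C_{\alpha+1},\qquad \operatorname{dens}C_\alpha\le\max(|\alpha|,\aleph_0).$$
By Lemma 8, $C_\alpha=P_\alpha AP_\alpha$ with $P_\alpha\in\mathcal M(A)$. We have $P_\kappa=1$, and $P_\alpha=\sup_{\beta<\alpha}P_\beta$ at limit ordinals. So the projections $q_\alpha=P_{\alpha+1}-P_\alpha$ are orthogonal multipliers with strong sum $1$.

Each nonzero $q_\alpha Aq_\alpha$ has density less than $\kappa$, and $q_\alpha Bq_\alpha$ is a gauge for it. By induction, $q_\alpha$ is a sum of orthogonal projections $p_{\alpha,i}\in\mathcal M(q_\alpha Aq_\alpha)\subset q_\alpha A^{**}q_\alpha$ with separable corners.

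These projections are multipliers of $A$. Indeed, if $(v_\lambda)$ is an increasing approximate unit of $q_\alpha Aq_\alpha$, then Lemma 6 gives
$$p_{\alpha,i}a=\lim_\lambda(p_{\alpha,i}v_\lambda)a\in A\qquad(a\in A).$$
The whole family $(p_{\alpha,i})$ has strong sum $1$. By Lemma 6 again, the sum converges strictly. This proves the first assertion of Theorem 3.

**Remark.** Strictly positive elements of the corners $p_iAp_i$ generate a commutative subalgebra containing an approximate unit of $A$. So a topography, whose existence is assumed in [L2], exists whenever $A$ has a quasi-Lip-norm.

### 4.3. Metrizability is not enough

Let $I=\{0,1\}^{\mathbb N}$. Let $(e_\alpha)$ and $(f_\sigma)$ be the standard bases of $\ell^2(I)$ and $\ell^2(\{0,1\}^n)$. Put
$$H_\infty=\ell^2(I),\qquad H_n=\ell^2(I)\oplus\ell^2(\{0,1\}^n)\quad(1\le n<\infty).$$
For $\alpha\in I$, with initial segments $\alpha|n$, define unit vectors
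$$w_\alpha(\infty)=e_\alpha,\qquad w_\alpha(n)=2^{-1/2}(e_\alpha\oplus f_{\alpha|n}).$$

In $N=\prod_{n\le\infty}\mathbb B(H_n)$, let $J$ be the $c_0$-sum of the algebras $\mathbb K(H_n)$ with $n<\infty$. Define $\theta_{\alpha\beta}\in N$ by $\theta_{\alpha\beta}(n)=|w_\alpha(n)\rangle\langle w_\beta(n)|$. Let $A$ be the closed span of $J$ and the $\theta_{\alpha\beta}$.

For finitely many distinct $\alpha$, the vectors $w_\alpha(n)$ are orthonormal once $n$ is large. So the $\theta_{\alpha\beta}$ multiply as matrix units modulo $J$, and $A$ is a C\*-algebra. Let $Q_n$ be the projection onto the second summand of $H_n$. By checking on finite linear combinations, we get
$$\|a(n)\|\to\|a(\infty)\|,\qquad\|a(n)Q_n\|\to2^{-1/2}\|a(\infty)\|\qquad(a\in A).\tag{4.1}$$
In particular, $A/J\cong\mathbb K(H_\infty)$.

**$A$ has no quasi-Lip-norm.** Suppose that $(p_i)$ is a family as in Theorem 3. Let $x=(2^{-n}Q_n)_n\in J$. Since $\sum_ip_ix$ converges in norm, $p_ix=0$ for all $i$ outside a countable set.

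For such $i$ and for $a\in Ap_i$ we have $ax=0$. So $a(\infty)=0$ by (4.1). Hence $A/J$ is the closed span of the images of countably many spaces $p_iAp_j$. These are separable by §4.1, whereas $\mathbb K(H_\infty)$ is not. This is a contradiction.

**$S(A)$ is metrizable.** Decomposing along the ideal $J$, every positive functional on $A$ has a unique form
$$\varphi(a)=\sum_{n\le\infty}\operatorname{Tr}(\rho_n^\varphi a(n)),\qquad\rho_n^\varphi\ge0,\qquad\sum_{n\le\infty}\operatorname{Tr}\rho_n^\varphi=\|\varphi\| .$$
The same formula extends each state of $A$ to a state of $N$.

Define $y_\alpha\in N$ by $y_\alpha(\infty)=|e_\alpha\rangle\langle e_\alpha|$ and $y_\alpha(n)=2|e_\alpha\rangle\langle e_\alpha|$ for $n<\infty$. Let $Z\subset N$ consist of the $y_\alpha$ together with, for each $n<\infty$, the standard matrix units of $\mathbb K(H_n)$ multiplied by $1/n$. We claim that
$$(azc)_{z\in Z}\in c_0(Z,A)\qquad(a,c\in A).\tag{4.2}$$
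It suffices to check this when each of $a,c$ is a matrix unit in $J$ or one of the $\theta_{\alpha\beta}$. In that case it follows from the finite support of the vectors involved, the fact that $J$ is an ideal of $N$, and the identity
$$\theta_{\gamma\beta}\,y_\alpha\,\theta_{\beta'\gamma'}=\delta_{\alpha\beta}\,\delta_{\alpha\beta'}\,\theta_{\gamma\gamma'}.$$

For a positive contraction $e\in A$, a state $\varphi$ and $z\in Z$, the Cauchy–Schwarz inequality gives
$$|\varphi(z)-\varphi(eze)|\le4\varphi((1-e)^2)^{1/2}.$$
By choosing $e$, we can make the right side uniformly small on a neighbourhood of any given state. Together with (4.2), this shows that
$$\Phi:S(A)\to c_0(Z),\qquad\Phi(\varphi)=(\varphi(z))_{z\in Z},$$
is well defined and weak\*-to-norm continuous. The same then holds for
$$\Psi:S(A)\to c_0(I\times I),\qquad\Psi(\varphi)=\big(\varphi(y_\alpha)\varphi(y_\beta)\varphi(\theta_{\alpha\beta})\big)_{\alpha,\beta}.$$
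Indeed, each coordinate of $\Psi$ is continuous, and near a given state all but finitely many coordinates are uniformly small.

We show that $(\Phi,\Psi)$ is a homeomorphism onto its image. Let $\varphi_\lambda$ and $\varphi$ be states with $(\Phi,\Psi)(\varphi_\lambda)\to(\Phi,\Psi)(\varphi)$. Let $\psi$ be any weak\* cluster point of $(\varphi_\lambda)$ in $A^*$. Then $\psi\ge0$ and $\|\psi\|\le1$.

The convergence of $\Phi$ gives $\psi=\varphi$ on $J$. Hence $\rho_n^\psi=\rho_n^\varphi$ for $n<\infty$, and so
$$\operatorname{Tr}\rho_\infty^\psi\le\operatorname{Tr}\rho_\infty^\varphi.\tag{4.3}$$

Put $I_0=\{\alpha:\varphi(y_\alpha)>0\}$. Since $\varphi(y_\alpha)\ge\langle\rho_\infty^\varphi e_\alpha,e_\alpha\rangle$, the operator $\rho_\infty^\varphi$ is supported on $\ell^2(I_0)$. For $\alpha,\beta\in I_0$, the convergence of $\Phi$ and $\Psi$ gives $\psi(\theta_{\alpha\beta})=\varphi(\theta_{\alpha\beta})$. So the compression of $\rho_\infty^\psi$ to $\ell^2(I_0)$ equals $\rho_\infty^\varphi$. Positivity and (4.3) now force $\rho_\infty^\psi=\rho_\infty^\varphi$.

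Thus $\varphi$ is the only cluster point, and $\varphi_\lambda\to\varphi$. So $S(A)$ embeds homeomorphically in a Banach space. This completes the proof of Theorem 3. ∎

## References

[Ar] W. Arveson, *Notes on extensions of C\*-algebras*, Duke Math. J. 44 (1977).

[BG] J. Banaś and K. Goebel, *Measures of Noncompactness in Banach Spaces*, Marcel Dekker, 1980.

[BJ] S. Baaj and P. Julg, *Théorie bivariante de Kasparov et opérateurs non bornés dans les C\*-modules hilbertiens*, C. R. Acad. Sci. Paris 296 (1983).

[C] A. Connes, *Compact metric spaces, Fredholm modules, and hyperfiniteness*, Ergodic Theory Dynam. Systems 9 (1989).

[CI] E. Christensen and C. Ivan, *Spectral triples for AF C\*-algebras and metrics on the Cantor set*, J. Operator Theory 56 (2006).

[H] D. Hadwin, *An asymptotic double commutant theorem for C\*-algebras*, Trans. Amer. Math. Soc. 244 (1978).

[HZ] A. Hawkins and J. Zacharias, *Spectral metric spaces on extensions of C\*-algebras*, arXiv:1511.00454.

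[K] I. Kaplansky, *Projective modules*, Ann. of Math. 68 (1958).

[L1] F. Latrémolière, *Bounded-Lipschitz distances on the state space of a C\*-algebra*, Taiwanese J. Math. 11 (2007); arXiv:math/0510340.

[L2] F. Latrémolière, *Quantum locally compact metric spaces*, J. Funct. Anal. 264 (2013); arXiv:1208.2398.

[L3] F. Latrémolière, *The quantum Gromov–Hausdorff hypertopology on the class of pointed proper quantum metric spaces*, arXiv:2512.03573.

[OR] N. Ozawa and M. Rieffel, *Hyperbolic group C\*-algebras and free-product C\*-algebras as compact quantum metric spaces*, Canad. J. Math. 57 (2005).

[P] B. Pavlović, *Defining metric spaces via operators from unital C\*-algebras*, Pacific J. Math. 186 (1998).

[R1] M. Rieffel, *Metrics on states from actions of compact groups*, Doc. Math. 3 (1998).

[R2] M. Rieffel, *Group C\*-algebras as compact quantum metric spaces*, Doc. Math. 7 (2002).

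[V] D. Voiculescu, *On the existence of quasicentral approximate units relative to normed ideals, I*, J. Funct. Anal. 91 (1990).

[W] *Word-length spectral triples of $(\mathbb Z/2\mathbb Z)\wr\mathbb F_d$ are not metric*, arXiv:2608.12080.
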